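\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{sit}[thm]{}

\newcommand{\kk}{\mathbb K}
\newcommand{\A}{\mathbb A}
\newcommand{\T}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\reg}{reg}

\begin{document}

\title{Infinite transitivity, interpolation, and root subgroups}
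\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An action is \emph{infinitely transitive} if it is transitive on $m$-tuples of distinct points for every $m$. Arzhantsev, Kuyumzhiyan, and Zaidenberg showed that finitely many root subgroups generate such an action on the smooth locus of a toric affine variety $X$, whenever $X$ has dimension at least two, has no torus factor, and is smooth in codimension two. We give a short, self-contained proof, based on one commutator identity and on interpolation by Laurent polynomials. It does not require smoothness in codimension two. We also recover the fact that three $\GG_a$-subgroups are enough for $\A^n$.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

Throughout, the ground field $\kk$ is algebraically closed of characteristic zero, varieties are irreducible, and toric varieties are normal. A nonzero locally nilpotent derivation (LND) $\xi$ of the algebra $\cO(X)$ of an affine variety $X$ gives a \emph{$\GG_a$-subgroup} $\exp(\kk\xi)\subset\Aut(X)$. If $X$ is toric, the $\GG_a$-subgroups normalized by the torus are the \emph{root subgroups}. A group acts \emph{infinitely transitively} on a set if, for every $m\ge1$, it is transitive on the ordered $m$-tuples of distinct points.

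Let $X$ be a toric affine variety of dimension at least two with no torus factor. The group generated by all $\GG_a$-subgroups is infinitely transitive on the smooth locus $\reg(X)$ (\cite[Thm.~2.1]{AKZ12}; see \cite{AFKKZ,Ar} for the general theory). Arzhantsev, Kuyumzhiyan, and Zaidenberg proved that finitely many root subgroups suffice if $X$ is smooth in codimension two (\cite[Thm.~1.3]{AKZ}). Their proof has three parts:
\begin{itemize}
\item a transitivity criterion for groups containing large families of subgroups $\exp(\kk f\xi)$, $f\in\ker\xi$, proved by separating points with invariants;
\item a comparison of a group with its closure in the ind-group $\Aut(X)$;
\item a degeneration argument with Newton polytopes, which produces the required families in that closure.
\end{itemize}
It also uses \cite{AKZ12} to identify the open orbit.

Other proofs are known for particular varieties. Groups generated by root subgroups of the plane are treated in \cite{LPS,CT}. Over $\CC$, Andrist dealt with affine spaces (\cite{An19}) and with the cone $xy=z^2$ (\cite{An22}) by computing in the Lie algebra of the generators and approximating flows analytically. The work closest to ours is that of Andrist and Arzhantsev \cite{AA}. They study two root subgroups of $\Aut(\CC^2)$ by means of Poisson brackets of monomials, interpolation, and the same approximation. They also ask for purely algebraic criteria of infinite transitivity in terms of Lie algebras.

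From \cite{An19,AA} we take the idea of working in the Lie algebra, and from \cite{AA} the use of Hamiltonian fields. Moving through the character lattice by adding roots is a device of \cite{AKZ,CT}. What is different here is the family of fields used for interpolation. The fields $f\xi$ with $f\in\ker\xi$, used in \cite{AKZ} and in \cite[Prop.~23]{AA}, can move points independently only after these have been separated by invariants. We use instead Hamiltonian-type fields $V(f)$, in general not locally nilpotent, where $f$ is an \emph{arbitrary} Laurent polynomial up to a monomial factor. These handle all tuples of distinct points of the torus at once. As a result, none of the three parts above is needed, nor is the theorem of \cite{AKZ12} or any analysis. We quote only textbook facts: Chevalley's constructibility theorem and the description of torus orbits recalled in~\ref{sit:toric}.

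Section~\ref{sec:criterion} reduces infinite transitivity to an interpolation property of a Lie algebra. Section~\ref{sec:toric} verifies this property on the open torus. In Section~\ref{sec:main} we move all smooth points into the torus and obtain the following result, see Theorem~\ref{thm:toric}. It is \cite[Thm.~1.3]{AKZ} without the assumption of smoothness in codimension two; to our knowledge, it is new in this generality.

\begin{thm}\label{thm:main}
Let $X$ be a toric affine variety of dimension $n\ge2$ with no torus factor. Then some group generated by finitely many root subgroups acts infinitely transitively on $\reg(X)$.
\end{thm}

The same method gives \cite[Thm.~1.2]{AKZ}, with $n+1$ root subgroups in place of $n+2$, see Theorem~\ref{thm:An}.

\begin{thm}\label{thm:main-An}
For $n\ge 2$, an infinitely transitive action on $\A^n$ is generated by three suitable $\GG_a$-subgroups, and also by $n+1$ suitable root subgroups.
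\end{thm}

\section{Infinite transitivity and interpolation}\label{sec:criterion}

\begin{sit}\label{sit:GL}
Let $X$ be an affine variety. We regard a derivation $\xi$ of $\cO(X)$ as a vector field, with value $\xi(x)\in T_xX$ given by $f\mapsto(\xi f)(x)$. Fix LNDs $\xi_1,\dots,\xi_s$. Let $G$ be the group generated by the subgroups $H_i=\exp(\kk\xi_i)$, and let $L$ be the Lie algebra generated by the $\xi_i$.

We say that $L$ \emph{interpolates} on a subset $\Omega\subset X$ if the evaluation map
\[
L\longrightarrow T_{z_1}X\oplus\dots\oplus T_{z_m}X
\]
is surjective for all $m\ge1$ and all distinct $z_1,\dots,z_m\in\Omega$.
\end{sit}

The following criterion is an algebraic form of the Chow--Rashevskii theorem, applied to $X^m$. For analytic counterparts see \cite{Va,An19} and \cite[Prop.~23]{AA}.

\begin{prop}\label{prop:criterion}
If $L$ interpolates on a nonempty open subset $\Omega\subset X$, then $G$ acts infinitely transitively on $G.\Omega$.
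\end{prop}

We need a standard lemma (cf.\ \cite[Sect.~1]{AFKKZ} and \cite{KZ}), and we include its proof.

\begin{lem}\label{lem:orbit}
Let $x\in X$, and let $Z$ be the closure of $G.x$.
\begin{itemize}
\item[\rm(a)] $Z$ is irreducible, and $G.x$ contains a dense open subset of $Z$.
\item[\rm(b)] Every $\xi\in L$ preserves the ideal of $Z$. Thus $\xi(z)\in T_zZ$ for all $z\in Z$.
\end{itemize}
\end{lem}

\begin{proof}
(a) A set of the form $C=H_{i_1}\cdots H_{i_r}.x$ is the image of a morphism $\A^r\to X$, so it is irreducible and constructible. Choose one with $\dim\overline C$ maximal. For each $i$ the irreducible set $\overline{H_i.C}$ contains $\overline C$, hence equals $\overline C$. Therefore $\overline C$ is $G$-invariant, and $C\subset G.x\subset\overline C$. So $Z=\overline C$, and the constructible set $C$ contains a dense open subset of $Z$.

(b) If $f$ vanishes on $Z$ and $z\in Z$, then the polynomial $t\mapsto(\exp(t\xi_i)f)(z)$ is zero. Its linear coefficient is $(\xi_if)(z)$. Hence each $\xi_i$ preserves the ideal of $Z$. The derivations preserving an ideal form a Lie algebra.
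\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
The diagonal action of $G$ on $X^m$ is generated by the LNDs $(\xi_i,\dots,\xi_i)$. The Lie algebra they generate consists of the fields $(\xi,\dots,\xi)$ with $\xi\in L$. We apply Lemma~\ref{lem:orbit} to this action.

Let $x$ be an $m$-tuple of distinct points of $G.\Omega$, and let $Z=\overline{G.x}\subset X^m$. Each of the following conditions on $z=(z_1,\dots,z_m)$ defines a nonempty open subset of $Z$:
\[
z_1\in\Omega;\quad\dots;\quad z_m\in\Omega;\qquad z_1,\dots,z_m\text{ are distinct};\qquad z\in\reg(Z).
\]
Since $Z$ is irreducible, some $z$ satisfies all of them. Interpolation and Lemma~\ref{lem:orbit}(b) give $T_zZ=T_z(X^m)$. As $z$ is a smooth point of $Z$, this forces $Z=X^m$. So $G.x$ contains a dense open subset of $X^m$. Any two such orbits meet, and hence coincide.
\end{proof}

\section{Toric varieties, roots, and commutators}\label{sec:toric}

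\subsection{Torus orbits and Demazure roots}

\begin{sit}\label{sit:toric}
Let $M$ be a lattice of rank $n\ge2$, let $N=\Hom(M,\ZZ)$, and let $\sigma\subset N_\QQ$ be a pointed polyhedral cone with primitive ray generators $\rho_1,\dots,\rho_k$. The associated toric variety is $X=\Spec A$, where $A\subset\kk[M]$ is spanned by the characters $\chi^u$ with $\rho_i(u)\ge0$ for all $i$. It contains the torus $\T=\Spec\kk[M]$ as an open subset. We assume that $X$ has no torus factor. This means that the $\rho_i$ span $N_\QQ$, and we number them so that $\rho_1,\dots,\rho_n$ are linearly independent.

We use three standard facts, see \cite[Sects.~1.2, 3.2, 11.1]{CLS}.
\begin{itemize}
\item[(T1)] For each face $\tau$ of $\sigma$ there is $w_\tau\in M$ with $\rho_j(w_\tau)=0$ for $\rho_j\in\tau$ and $\rho_j(w_\tau)>0$ for $\rho_j\notin\tau$.
\item[(T2)] The $\T$-orbits $O_\tau\subset X$ are indexed by the faces $\tau$. A character $\chi^u\in A$ vanishes nowhere on $O_\tau$ if $u\perp\tau$, and vanishes identically on $O_\tau$ otherwise. The set $X\setminus\T$ is the union of the closed sets $D_i=\bigcup_{\tau\ni\rho_i}O_\tau$.
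\item[(T3)] A point of $O_\tau$ is smooth in $X$ if and only if $\tau$ is \emph{regular}, that is, its ray generators form part of a basis of $N$.
\end{itemize}
\end{sit}

\begin{sit}\label{sit:roots}
Define commuting derivations $\theta_i$ of $\kk[M]$ by $\theta_i\chi^u=\rho_i(u)\chi^u$. They are invariant vector fields on $\T$, and $\theta_1,\dots,\theta_n$ give a basis of every tangent space of $\T$. The \emph{Demazure roots} are the elements of the sets
\[
\cR_i=\{e\in M\mid\rho_i(e)=-1,\ \rho_j(e)\ge0\text{ for }j\ne i\},\qquad i=1,\dots,k.
\]
For $e\in\cR_i$ put $\p_e=\chi^e\theta_i$, so that $\p_e\chi^u=\rho_i(u)\chi^{u+e}$. This derivation preserves $A$. It is locally nilpotent on $A$, because it lowers the value of $\rho_i$ by one. The corresponding \emph{root subgroup} is $H_e=\exp(\kk\p_e)$.
\end{sit}

Roots are constructed in the usual way, as in the proof of \cite[Thm.~5.20]{AKZ}.

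\begin{lem}\label{lem:roots}
Let $\tau$ be a regular face, let $\rho_i\in\tau$, and let $r\ge0$. There is $e\in\cR_i$ such that $\rho_j(e)=0$ for all other $\rho_j\in\tau$, and $\rho_j(e)\ge r$ for all $\rho_j\notin\tau$.
\end{lem}

\begin{proof}
By regularity, some vector of $M$ has the required pairings with the ray generators of $\tau$. Add to it a large multiple of $w_\tau$.
\end{proof}

\begin{nota}\label{not:E}
Choose a basis $v_2,\dots,v_n$ of the lattice $\ker\rho_1\subset M$, and put $v_1=0$. Fix $r\ge2$ with $r\ge|\rho_j(v_l)|$ for all $j,l$. Every ray is a regular face, so Lemma~\ref{lem:roots} gives roots
\[
e_i\in\cR_i\quad(i=1,\dots,n)\qquad\text{with}\qquad\rho_j(e_i)\ge r\quad\text{for all }j\ne i.
\]
The vectors $b_l=e_1+v_l$, $l=1,\dots,n$, lie in $\cR_1$. They form a basis of $M$, since $\rho_1(e_1)=-1$. Note that $b_1=e_1$, and set
\[
E=\{b_1,\dots,b_n,\,e_2,\dots,e_n\}.
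\]
\end{nota}

\subsection{Interpolation on the torus}

The core of the paper is the next statement.

\begin{prop}\label{prop:torus}
If a Lie subalgebra $L\subset\Der(A)$ contains $\p_e$ for all $e\in E$, then $L$ interpolates on $\T$.
\end{prop}

We view $L$ inside $\Der(\kk[M])$. Fix $j\in\{2,\dots,n\}$, and attach to $f\in\kk[M]$ the vector field
\begin{equation}\label{eq:V}
V(f)=(f+\theta_jf)\,\theta_1-(f+\theta_1f)\,\theta_j
\end{equation}
on $\T$. (For $X=\A^2$ this is the Hamiltonian field of $x_1x_2f$, and the following identity is a case of the formula for the Poisson bracket of monomials used in \cite[Sect.~2]{AA}.)

\begin{lem}\label{lem:bracket}
For $i\in\{1,j\}$, $e\in\cR_i$, and $u\in M$ one has
\[
[\p_e,V(\chi^u)]=(\rho_i(u)+1)\,V(\chi^{u+e}).
\]
\end{lem}

\begin{proof}
Exchanging $1$ and $j$ only changes the sign of $V$, so we may assume $i=1$. Put $p=\rho_1(u)+1$, $q=\rho_j(u)+1$, and $c=\rho_j(e)$. Then $V(\chi^u)=\chi^u\theta$ with $\theta=q\theta_1-p\theta_j$. Since $\theta_1\chi^u=(p-1)\chi^u$ and $\theta\chi^e=-(q+pc)\chi^e$, we get
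\begin{align*}
[\chi^e\theta_1,\chi^u\theta]&=\chi^{u+e}\bigl((p-1)\theta+(q+pc)\theta_1\bigr)\\
&=p\,\chi^{u+e}\bigl((q+c)\theta_1-(p-1)\theta_j\bigr)=p\,V(\chi^{u+e}).\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{lem:shift}
Let $L$ be as in Proposition~{\rm\ref{prop:torus}}. For every $f\in\kk[M]$ there is $w\in M$ such that $V(\chi^wf)\in L$.
\end{lem}

\begin{proof}
Let $U=\{u\in M\mid V(\chi^u)\in L\}$. We have $e_1\in U$, because $V(\chi^{e_1})=(\rho_j(e_1)+1)\p_{e_1}$. By Lemma~\ref{lem:bracket}, for $i\in\{1,j\}$,
\begin{equation}\label{eq:step}
u\in U,\quad\rho_i(u)\ge0,\quad e\in E\cap\cR_i\qquad\Longrightarrow\qquad u+e\in U.
\end{equation}
The vector $h=e_1+e_j$ satisfies $\rho_1(h)\ge1$ and $\rho_j(h)\ge1$. So \eqref{eq:step} allows us to add $e_j$ and $e_1$ in turn, and $U$ contains
\[
e_1,\quad h,\quad h+e_1,\quad 2h,\quad 2h+e_1,\quad 3h,\quad\dots
\]
Let $d\ge1$. We have $\rho_1(dh)\ge d$, and adding any $b_l$ lowers $\rho_1$ by one. So \eqref{eq:step} allows us to add to $dh$ up to $d$ of the roots $b_l$, with repetitions. By linearity, $V(\chi^{dh}P)\in L$ for every polynomial $P$ of degree at most $d$ in $\chi^{b_1},\dots,\chi^{b_n}$. Since $b_1,\dots,b_n$ is a basis of $M$, the product of $f$ with a suitable character is such a polynomial for some $d$.
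\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:torus}]
Let $z_1,\dots,z_m\in\T$ be distinct, and let $\alpha,\beta\in\kk$. By the Chinese remainder theorem, the values and differentials of a function $f\in\kk[M]$ at these points can be prescribed freely. Choose $f$ vanishing at all of them, with
\[
(\theta_jf)(z_1)=\alpha,\qquad(\theta_1f)(z_1)=-\beta,\qquad df(z_l)=0\quad\text{for }l\ge2.
\]
Take $w$ as in Lemma~\ref{lem:shift}. By \eqref{eq:V}, the field $V(\chi^wf)\in L$ vanishes at $z_2,\dots,z_m$, and its value at $z_1$ is
\[
\chi^w(z_1)\bigl(\alpha\,\theta_1(z_1)+\beta\,\theta_j(z_1)\bigr),\qquad\text{where }\chi^w(z_1)\ne0.
\]
As $\alpha$, $\beta$, and $j\in\{2,\dots,n\}$ vary, these values span $T_{z_1}X$. So the image of the evaluation map contains the first summand $T_{z_1}X$, and by symmetry it contains every summand.
\end{proof}

\section{Infinite transitivity with finitely many generators}\label{sec:main}

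By Propositions~\ref{prop:criterion} and~\ref{prop:torus}, a group $G$ as in~\ref{sit:GL} is infinitely transitive on $G.\T$ as soon as its Lie algebra $L$ contains $\p_e$ for all $e\in E$. It remains to arrange that $G.\T=\reg(X)$. We treat affine spaces first; the general case does not depend on this one.

\subsection{Affine spaces}
Write $\p_i=\p/\p x_i$. The derivations $\p_e$ of $\A^n$ are the fields $x^a\p_i$, where the monomial $x^a$ does not involve $x_i$. Following the plan of \cite{An19}, we obtain all of them as commutators of a few; see \cite{Ba} for a related set of generators. Put $\eta_i=x_i^2\p_{i+1}$, with indices modulo $n$. The field $\eta_1+\dots+\eta_{n-1}$ is triangular, hence locally nilpotent.

\begin{thm}\label{thm:An}
For $n\ge2$, each of the two collections of LNDs
\[
\{\p_1,\ \eta_1+\dots+\eta_{n-1},\ \eta_n\}\qquad\text{and}\qquad\{\p_1,\ \eta_1,\dots,\eta_n\}
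\]
defines a group $G$ which acts infinitely transitively on $\A^n$.
\end{thm}

\begin{proof}
In both cases $L$ contains $\p_1$ and $\eta=\eta_1+\dots+\eta_n$. The relations
\[
[\p_i,\eta]=2x_i\p_{i+1},\qquad[\p_i,x_i\p_{i+1}]=\p_{i+1}
\]
show that $L$ contains all $\p_i$ and all $x_i\p_{i+1}$. The latter generate the algebra $\mathfrak{sl}_n$ of traceless linear fields. We have $[\sum_lt_lx_l\p_l,\eta_i]=(2t_i-t_{i+1})\eta_i$, and the $n$ weights $2t_i-t_{i+1}$ are distinct on the hyperplane $\sum_lt_l=0$. Hence $L$ contains each weight component $\eta_i$ of $\eta$. Thus $L$ is generated by all the $\p_i$ and $\eta_i$, and is stable under cyclic permutations of the coordinates.

The identity
\[
[x_n^2\p_1,[x_n^d\p_1,x_1\p_n]]=-(d+2)\,x_n^{d+1}\p_1
\]
gives $x_n^d\p_1\in L$ for all $d\ge0$. Using $[x_l\p_n,f\p_1]=x_l(\p_nf)\p_1$ for $1<l<n$, we get $x^a\p_1\in L$ for every monomial $x^a$ in $x_2,\dots,x_n$. By cyclic symmetry, $L$ contains $\p_e$ for every root $e$. So $G$ is infinitely transitive on $G.\T$.

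By Lemma~\ref{lem:orbit}(b), the ideal of an orbit closure is a proper ideal stable under all $\p_i$, so it is zero. Hence every orbit meets $\T$, and $G.\T=\A^n$.
\end{proof}

\subsection{Arbitrary toric affine varieties}
Let $X$ be as in~\ref{sit:toric}. For each regular face $\tau$ of $\sigma$ and each $\rho_i\in\tau$, choose a root $e_{\tau,i}\in\cR_i$ orthogonal to the other ray generators of $\tau$. This is possible by Lemma~\ref{lem:roots}.

\begin{thm}\label{thm:toric}
Let $G$ be generated by the finitely many root subgroups $H_e$, where $e$ lies in $E$ or is one of the $e_{\tau,i}$. Then $G$ acts infinitely transitively on $\reg(X)$.
\end{thm}

\begin{proof}
By Propositions~\ref{prop:criterion} and~\ref{prop:torus}, $G$ is infinitely transitive on $G.\T\subset\reg(X)$. Suppose that the orbit of some $x\in\reg(X)$ misses $\T$. Its closure $Z$ is irreducible by Lemma~\ref{lem:orbit}(a), so $Z\subset D_i$ for some $i$. By (T2) and (T3), $x\in O_\tau$ for a regular face $\tau\ni\rho_i$.

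Put $e=e_{\tau,i}$ and $u=dw_\tau-e$. Then $\rho_i(u)=1$, and $\rho_j(u)=0$ for the other $\rho_j\in\tau$. For a large integer $d$ we also have $\rho_j(u)>0$ for all $\rho_j\notin\tau$, so $\chi^u\in A$. By (T2), $\chi^u$ vanishes on $D_i\supset Z$, whereas $\p_e\chi^u=\chi^{dw_\tau}$ does not vanish at $x$. This contradicts Lemma~\ref{lem:orbit}(b).
\end{proof}

The idea of leaving a smooth boundary orbit along a root subgroup comes from the proof of \cite[Thm.~2.1]{AKZ12}.

\subsection{Concluding remarks}

\begin{rem}
In \cite{AKZ}, smoothness in codimension two supplies roots $e\in\cR_j$ with $\rho_1(e)=0$, which are used to pass from one root of $\cR_1$ to another. The path in the proof of Lemma~\ref{lem:shift} is free to leave the set of roots, and this is why the assumption is not needed.
\end{rem}

\begin{rem}
Problem~5.21 of \cite{AKZ} asks how many root subgroups are needed for infinite transitivity on an open orbit. By Propositions~\ref{prop:criterion} and~\ref{prop:torus}, the $2n-1$ subgroups $H_e$, $e\in E$, always suffice, regardless of the number of rays of $\sigma$. At least $n$ are necessary, since the roots of a group which is $2$-transitive on its open orbit must generate $M$ (\cite[Prop.~15]{AA}).
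\end{rem}

\end{document}
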